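\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\vol}{\operatorname{vol}}

\title{On Doubling and Volume: A Short Proof for Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freiman conjectured an exact formula for the largest volume of a set of integers with given cardinality and doubling. A theorem of Freiman and Serra gives this formula, together with a structural description, for greedily built sets called chains. We give a short and self--contained proof of both parts of their theorem. We also show that the maximality in the definition of a chain has to be understood in the sense in which their proof uses it: with the weaker local condition in their formal definition, both parts fail.
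\end{abstract}

\maketitle

\section{Introduction}

By the Freiman--Ruzsa theorem \cite{F73,R94}, a finite set $A$ of integers with a small sumset $2A=A+A$ is a dense subset of a multidimensional arithmetic progression. Nearly optimal estimates of the density were obtained by Schoen \cite{S11}. Freiman \cite{F14} proposed an exact form of the theorem, which we recall for one--dimensional sets.

We write $A\cong_F B$ if some bijection from $A$ to $B$ preserves, in both directions, the relations $x+y=z+w$. A set is {\it $1$--dimensional} if every such copy of it in any $\Z^d$ lies on a line. The {\it normal form} $\tilde A$ of $A$ is its image under the increasing affine map which makes the minimum $0$ and the greatest common divisor $1$. The {\it reflexion} of $\tilde A$ is $\max(\tilde A)-\tilde A$. The {\it volume} of a $1$--dimensional set is $\vol(A)=\max(\tilde A)+1$. It is invariant under $\cong_F$.

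For $k\ge 3$, each $T\in[2k-1,\binom k2+2]$ has a unique expression
$$
T=ck-\binom{c+1}{2}+2+b
$$
in which either $(c,b)=(2,0)$, or $2\le c\le k-2$ and $1\le b\le k-c-1$. Put
$$
\mu(k,T)=2^{c-2}(k-c+b+1).
$$
Freiman's conjecture asserts that a set with $k$ elements and {\it doubling} $|2A|=T$ has volume at most $\mu(k,T)+1$. For $c=2$ this is his $(3k-4)$--Theorem \cite{F73}. Other known cases are listed in \cite{FSS}. Among them, the result of Freiman and Serra \cite{FS} on chains covers all values of $c$.

An {\it extension} of a set is a $1$--dimensional set obtained by adding to it a new smallest or a new largest element. The {\it chains} with three elements are the arithmetic progressions. For $k\ge4$, consider all extensions of all chains with $k-1$ elements. Those of largest volume for their doubling are the {\it chains} with $k$ elements. A {\it subchain} is a subset which is a chain.

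An operator of the family $\Phi$ acts on a set $X$ as follows. It takes $Y$ to be $\tilde X$ or its reflexion, and returns
$$
Y\cup\{2\max(Y)\}\qquad\text{or}\qquad 2\cdot Y\cup\{x\},\quad x\in 2Y\setminus Y \text{ odd},
$$
where $2\cdot Y=\{2y:y\in Y\}$.

\begin{theorem}[Freiman, Serra]\label{thm:main}
Let $A$ be a chain with $k=|A|$ and $T=|2A|$. Then
$$
\vol(A)=\mu(k,T)+1.
$$
Furthermore, $A\cong_F\phi_s\cdots\phi_1(B')$ for some $s\ge0$, some $\phi_1,\dots,\phi_s\in\Phi$ and some subchains $B\subseteq B'\subseteq A$ with $|2B|\le 3|B|-4$ and $|B'|\le|B|+1$.
\end{theorem}

The definition of chains needs a comment. The one above makes precise the description in the Introduction of \cite{FS} (we always refer to the arXiv version). The formal definition in \cite[Section 5]{FS} compares a set only with the other extensions of its own predecessor. Under that reading the theorem is false, as we show in Section \ref{sec:final}. The proof in \cite{FS} uses more. It treats each set in the construction as {\it $1$--extremal}, that is, of largest volume among all $1$--dimensional sets with its cardinality and doubling, and deduces that the volume is at least $\mu+1$. We need only this last inequality. Call $A_3\subset\cdots\subset A_k$ a {\it tower} if $A_3$ is a three--term arithmetic progression and each set is an extension of the previous one.

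\begin{proposition}\label{prop:char}
A set is a chain if and only if it is the last member of a tower with $\vol(A_i)\ge\mu(i,|2A_i|)+1$ for all $i$.
\end{proposition}

Thus Theorem \ref{thm:main} covers towers of $1$--extremal sets. More generally, it covers every class of towers along which the volume formula is true.

The only earlier proof that we know is the one in \cite{FS}. It relies on Freiman's description of the extremal sets in the $(3k-4)$--Theorem and on the dimension formula of Konyagin and Lev \cite{KL}. We use neither, and we do not need the $(3k-4)$--Theorem itself. There are three simplifications. First, $\mu$ is a maximum of linear functions, so all the case analysis on $c$ and $b$ reduces to two inequalities. Second, one count of residue classes handles the range $T\le 3k-4$ and the way out of it. Third, the rest of the range is governed by one inequality which passes from each set to the next. We keep from \cite{FS} the plan of following a chain across $3k-4$, and the parity comparison in Lemma \ref{lem:odd}.

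Section \ref{sec:prel} contains the two inequalities and Section \ref{sec:reg} the count of residue classes. In Section \ref{sec:chains} we determine how a chain can continue beyond $3k-4$. Theorem \ref{thm:main} and Proposition \ref{prop:char} are proved in Section \ref{sec:proof}, and Section \ref{sec:final} returns to the definition.

\section{Notation and preliminary results}\label{sec:prel}

For a set $A$ we write $k=|A|$, $T=|2A|$, $p=\min(A)$, $q=\max(A)$ and $\ell=\max(\tilde A)$. We let $c,b$ be the parameters of $(k,T)$ and put $\sigma=2^{c-2}$. For another set $B$ we write $\ell(B)$, $c(B)$ and $\mu(B)=\mu(|B|,|2B|)$. A {\it gap} is a difference between consecutive elements.

A {\it step} of {\it size} $t\ge1$ adds to $A$ the element $y=q+t$ (a right step) or $y=p-t$ (a left step). Its {\it cost} is the increase of the doubling,
$$
\kappa=1+|(y+A)\setminus 2A|\ge 2 .
$$
If $A$ is $1$--dimensional, then $A\cup\{y\}$ is an extension if and only if $\kappa\le k$. Indeed, $\kappa\le k$ means that $y=v+w-u$ for some $u,v,w\in A$, and this relation keeps $y$ on the line of $A$ in every copy. If there is no such relation, then $A\cup\{y\}\cong_F(A\times\{0\})\cup\{(0,1)\}$.

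It follows that members of towers satisfy $2k-1\le T\le\binom k2+2$. It also follows that the affine map which takes $A_3$ to $\{-1,0,1\}$ takes the whole tower into $\Z$. Unless otherwise stated we assume that
$$
A_3=\{-1,0,1\}.
$$
Then $\ell=q-p$, and a step which gives an extension has $t\le\ell$. A step of size $\ell$ is called {\it full}. Its cost is exactly $k$.

\begin{lemma}\label{lem:mu}
Put $T_j(k)=jk-\binom{j+1}2+2$ and
$$
\mu_j(k,T)=2^{j-2}\Bigl(T-(j-1)k+\binom j2-1\Bigr).
$$
For $2\le j\le k-1$ we have $\mu(k,T)\ge\mu_j(k,T)$, with equality if $T_j(k)\le T\le T_{j+1}(k)$. Moreover, $\mu$ increases with $T$, and $\mu(k+1,T+k)=2\mu(k,T)$.
\end{lemma}

\begin{proof}
We have $T_2(k)\le\cdots\le T_k(k)$ and
\begin{equation}\label{eq:diff}
\mu_{j+1}(k,T)-\mu_j(k,T)=2^{j-2}\bigl(T-T_{j+1}(k)\bigr).
\end{equation}
So $\mu_j$ is largest at every $j$ with $T_j(k)\le T\le T_{j+1}(k)$. One such $j$ is $c$, and $\mu_c=\mu$. Thus $\mu$ is a maximum of increasing functions of $T$. The last assertion follows from $T_{j+1}(k+1)=T_j(k)+k$ and $\mu_{j+1}(k+1,T+k)=2\mu_j(k,T)$.
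\end{proof}

We note that, if $b\ge1$, then $(k+1,T+k)$ has parameters $(c+1,b)$. Also, $\mu=T-k\le 2k-4$ when $c=2$, while $\mu$ is even when $c\ge3$.

A set is {\it tight} if it is the last member of a tower with $\ell(A_i)=\mu(A_i)$ for all $i$. We shall see that the tight sets are the chains. By Lemma \ref{lem:mu}, a full step from a tight set gives a tight set.

There are tight sets for all $k$ and $T$, by the construction in \cite{F14,FS}. For $b=0$ take a segment. For $b\ge 1$ put $m=k-c+2$. The set $[0,m-2]\cup\{m-1+b\}$ has doubling $2m-1+b$ and is tight, and $c-2$ full steps lead from it to the required set.

A step from a tight set is {\it admissible} if it gives an extension $A'$ with $\ell(A')\ge\mu(A')$.

\begin{lemma}\label{lem:adm}
An admissible step from a tight set $A$ satisfies
\begin{align}
\kappa&\le c-1+\frac t\sigma,\label{eq:A}\\
\kappa&\le k-\frac{\ell-t}{2\sigma}.\label{eq:B}
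\end{align}
If either of these is an equality, then the new set is tight.
\end{lemma}

\begin{proof}
We have $\ell+t\ge\mu(k+1,T+\kappa)\ge\mu_j(k+1,T+\kappa)$. The last term equals $\ell+\sigma(\kappa-c+1)$ for $j=c$, and $2\ell-2\sigma(k-\kappa)$ for $j=c+1$.
\end{proof}

The next lemma is related to the bounds for unions of segments in \cite{FSS}.

\begin{lemma}\label{lem:shift}
If a member $A$ of a tower is not an arithmetic progression, then $|(t+A)\setminus A|\ge c$ for every $t\ge1$.
\end{lemma}

\begin{proof}
Let $\kappa_i\le i$ be the cost of the step from $A_i$ to $A_{i+1}$. As $A$ is not a progression, we have $T\ge 2k$. Hence $b\ge1$ and
\begin{equation}\label{eq:sum}
\sum_{i=3}^{k-1}(i-\kappa_i)=\binom k2+2-T=\binom{k-c}2-b<\binom{k-c}2 .
\end{equation}
Let $m_i$ be the number of pairs $\{u,u+t\}$ in $A_i$. Then $m_3\le2$, and a step increases $m_i$ by at most one. Suppose that it does, say by adding $y$ on the right. Then $y-t\in A_i$, and $y+u=(y-t)+(u+t)\in2A_i$ for each of the old pairs. Therefore $i-\kappa_i\ge m_i-1$. If $m_k>k-c$, this happens with each of the values $m_i=2,\dots,k-c$, contradicting \eqref{eq:sum}. So $|(t+A)\setminus A|=k-m_k\ge c$.
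\end{proof}

\section{Regular sets and doubling up to $3k-4$}\label{sec:reg}

A set $A\supseteq\{-1,0,1\}$ is {\it regular} if
\begin{enumerate}
\item[(R1)] $2A\subseteq(p+A)\cup[p,q]\cup(q+A)$, and
\item[(R2)] on each side of $0$, the gaps do not decrease as one moves away from $0$.
\end{enumerate}
Condition (R1) plays the role of Freiman's stable sets, see \cite[Section 3]{FS}. The set $\{-1,0,1\}$ is regular.

Let $P=P(A)$ be the longest segment of consecutive integers in $A$ which contains $0$. By (R2), all gaps outside $P$ are at least $2$. Let $w(t)=w_A(t)$ be the largest cardinality of a set $W\subseteq A$ which contains $0$ and has diameter less than $t$.

\begin{lemma}\label{lem:window}
Let $A$ be regular.
\begin{enumerate}
\item[(i)] A step of size $t$ has cost $\kappa\ge w(t)+1$. If equality holds, then the new set is regular.
\item[(ii)] If $t\le|P|$, then $w(t)=t$. If $|P|<t\le\ell$, then
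$$
w(t)\ge k-1-\frac{\ell-t}2,
$$
with strict inequality when $t<\ell$ and some gap exceeds $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry let $y=q+t$. Split $A\cap(-t,\infty)$ into maximal progressions of difference $t$. If $u$ is the last term of one of them, then $y+u=q+(u+t)$ exceeds $q$ and is not in $q+A$. By (R1) it is not in $2A$. The elements of $W$ lie in $(-t,t)$ and are distinct modulo $t$, so they belong to distinct progressions. Hence $\kappa\ge w(t)+1$.

If equality holds, then every progression meets a largest $W$, and so it starts below $t$. This means that
$$
v\in A,\ v\ge t\quad\Longrightarrow\quad v-t\in A .
$$
Consequently $q+A\subseteq[p,y]\cup(y+A)$, which gives (R1) for $A\cup\{y\}$. Also $q<t$ or $q-t\in A$. In both cases $t$ is at least the last gap of $A$, which gives (R2).

(ii) The first assertion is clear. For the second, delete from $A$ end elements outside $P$, one at a time, until the diameter is less than $t$. By (R2) a largest gap lies at one end, and we start there. Suppose that $m$ elements are deleted. The first $m-1$ deletions reduce the diameter by at least $2$ each and by at most $\ell-t$ in total. So $2(m-1)\le\ell-t$, with strict inequality if $t<\ell$ and the largest gap exceeds $2$. Finally, $w(t)\ge k-m$.
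\end{proof}

\begin{corollary}\label{cor:small}
Let $A$ be tight and regular with $c=2$. Every admissible step from $A$ gives a tight regular set $A'$. Either $c(A')=2$, or $c(A')=3$ and $t>|P|$.
\end{corollary}

\begin{proof}
Here \eqref{eq:A} and \eqref{eq:B} read $\kappa\le t+1$ and $\kappa\le k-(\ell-t)/2$. By Lemma \ref{lem:window} we have $\kappa\ge w(t)+1$, and $w(t)+1$ is at least one of these two bounds. So equality holds throughout, and $A'$ is tight and regular.

We have $c(A')\le3$ because $\kappa\le k$. If $t\le|P|$, then $\kappa=t+1$, so that $\mu(A')=\ell+t=\mu_2(k+1,T+\kappa)$. By \eqref{eq:diff} this forces $T+\kappa\le T_3(k+1)$, that is, $c(A')=2$.
\end{proof}

\section{Chains}\label{sec:chains}

We first dispose of long steps from a set which ends with a large gap.

\begin{lemma}\label{lem:long}
Let $A$ be a tight set whose first or last gap is $\gamma>2\sigma$. A step with $\ell-\gamma\le t<\ell$ is not admissible, and it has $\kappa>c+t/(2\sigma)$.
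\end{lemma}

\begin{proof}
By symmetry let $\gamma$ be the last gap. For a right step, $\min(y+A)\ge 2q-\gamma$, so only $2q-\gamma$ and $2q$ can lie in $(y+A)\cap2A$. For a left step, $y+q-\gamma\le 2p$, so only $y+q-\gamma$ and $y+q$ can lie there. In both cases the first of the two elements can occur only if $t=\ell-\gamma$. Thus $\kappa\ge k-1$ for $t=\ell-\gamma$, and $\kappa\ge k$ for larger $t$. Hence
$$
\kappa>k-\frac{\ell-t}{2\sigma}\ge c+\frac t{2\sigma},
$$
where we used $\ell=\sigma(k-c+b+1)\le2\sigma(k-c)$. The first inequality contradicts \eqref{eq:B}.
\end{proof}

Given a step from $A$, put $\varepsilon=1$ if $t$ is smaller than the gap at the opposite end of $A$, and $\varepsilon=0$ otherwise. A tight set $A$ with $3\le c\le k-3$ is {\it rigid} if every step of size $t<\ell$ satisfies
\begin{equation}\label{eq:rigid}
\kappa+\varepsilon>c+\frac t{2\sigma}.
\end{equation}
This is the inequality which will pass from each set to the next.

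\subsection{Crossing $3k-4$}

A {\it crossing set} is a set $A$ with $c=3$ which is obtained by an admissible step from a tight regular set $B$ with $c(B)=2$ and $|P(B)|\ge4$.

\begin{lemma}\label{lem:cross}
A crossing set is rigid. An admissible step from it is full or gives another crossing set.
\end{lemma}

\begin{proof}
By symmetry let $A=B\cup\{q\}$ with $q=\max(B)+\gamma$. By Corollary \ref{cor:small}, $A$ is tight and regular, and $\ell(B)\ge\gamma>|P(B)|\ge4$. In particular $B\ne P(B)$, so $k\ge6$. As $\sigma=2$, Lemma \ref{lem:long} leaves only the steps with $t<\ell(B)$ to be considered. For these, \eqref{eq:A} reads $\kappa\le2+t/2$ and \eqref{eq:rigid} reads $\kappa+\varepsilon>3+t/4$.

{\it Case 1: $t\ge3$.} We claim that $w_B(t)>1+t/2$. This is clear if $t\le|P(B)|$. Otherwise Lemma \ref{lem:window}(ii) and $\ell(B)\le2|B|-4$ give
$$
w_B(t)\ge|B|-1-\frac{\ell(B)-t}2\ge1+\frac t2 .
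$$
If some gap of $B$ exceeds $2$, the first inequality is strict. If not, then $\ell(B)\le2|B|-5$, because at least three gaps equal $1$, and the second one is strict. This proves the claim.

Since $w_A(t)\ge w_B(t)$, Lemma \ref{lem:window}(i) gives $\kappa>2+t/2$. So the step is not admissible. It also follows that $\kappa>3+t/4$, where for $t=3$ we use that $\kappa$ is an integer.

{\it Case 2: $t\le2$.} By Lemma \ref{lem:window} we have $\kappa\ge t+1$, and an admissible step must have $\kappa=t+1$. Consider any step with $\kappa=t+1$. Then $A\cup\{y\}$ is regular. Since $t<\gamma$, it is a left step by (R2).

We now add $y$ and $q$ to $B$ in the opposite order. Put $B^*=B\cup\{y\}$. The set $y+B$ lies below $q+A$, so it misses $2A\setminus 2B$. Hence the step from $B$ to $B^*$ costs at most $t+1$. By Lemma \ref{lem:window} it costs exactly $t+1$, and $B^*$ is regular. Therefore $|2B^*|\le3|B^*|-4$ and $\ell(B^*)=|2B^*|-|B^*|$, so $B^*$ is tight with $c(B^*)=2$.

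Adding $q$ to $B^*$ then costs the same as adding it to $B$, so it gives an extension. As $T_3(k+1)\le T+\kappa\le T_4(k+1)$, Lemma \ref{lem:mu} yields
$$
\mu(A\cup\{y\})=\mu_3(k+1,T+\kappa)=\ell+2t-2\le\ell+t .
$$
So the step from $B^*$ to $A\cup\{y\}$ is admissible. By Corollary \ref{cor:small} the last inequality is an equality. Thus $t=2$ and $\kappa=3$, and $A\cup\{y\}$ is a crossing set.

It remains to check \eqref{eq:rigid}, which now says $\kappa+\varepsilon\ge4$. We have shown that always $\kappa\ge3$, and that $\kappa\ge4$ for the right step of size $2$. Left steps have $\varepsilon=1$. Finally, suppose that the right step of size $1$ has $\varepsilon=0$. Then the first gap is $1$, so $p\in P(B)$ by (R2), and hence $\max P(B)<\max(B)<q$. If $u$ is one of these three elements, then $u+1\notin A$, and $y+u\notin 2A$ by (R1). So $\kappa\ge4$.
\end{proof}

\subsection{Beyond $3k-4$}

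\begin{lemma}\label{lem:full}
Let $A'$ be obtained from a rigid set $A$ by a full step. Then $A'$ is rigid, and every admissible step from $A'$ is full.
\end{lemma}

\begin{proof}
By symmetry let $A'=A\cup\{z\}$ with $z=q+\ell$. This set is tight, with $k+1$, $c+1$, $2\sigma$, $2\ell$ in place of $k$, $c$, $\sigma$, $\ell$. Its last gap is $\ell=\sigma(k-c+b+1)>4\sigma$. By Lemma \ref{lem:long} we need only consider steps from $A'$ of size $t<\ell$. Let $\kappa',\varepsilon'$ refer to such a step, and $\kappa,\varepsilon$ to the step from $A$ with the same size and direction. We must show that \eqref{eq:A} fails and \eqref{eq:rigid} holds for $A'$, that is,
\begin{equation}\label{eq:goal}
\kappa'>c+\frac t{2\sigma}\qquad\text{and}\qquad\kappa'+\varepsilon'>c+1+\frac t{4\sigma}.
\end{equation}
Observe that $2A'$ coincides with $2A$ below $2q$, and with $z+A$ in $(2q,2z)$.

For a left step, $y+A'$ lies below $2q$. Its largest element is $y+z=2q-t$, which is not in $2A$ if $\varepsilon=1$. Hence $\kappa'\ge\kappa+\varepsilon$. Since $\varepsilon'=1$, both parts of \eqref{eq:goal} follow from \eqref{eq:rigid}.

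For a right step, $y+A=z+t+A$ lies in $(2q,2z)$, so
$$
\kappa'=2+|(t+A)\setminus A| .
$$
On the other hand $\kappa\le1+|(t+A)\setminus A|$, because $q+A\subseteq2A$. So $\kappa'\ge\kappa+1$, and \eqref{eq:rigid} gives the first part of \eqref{eq:goal}. By Lemma \ref{lem:shift} we also have $\kappa'\ge c+2$. The average of this bound and the first part gives the second part.
\end{proof}

\subsection{The case of a single even element}

Part (ii) below adapts the comparison made in \cite[Lemma 5.9]{FS}.

\begin{lemma}\label{lem:odd}
Let $A_3\subset\cdots\subset A_k=A$, $k\ge4$, be a tower in which $0$ is the only even element. Put $O_i=A_i\setminus\{0\}$ and $O=O_k$.
\begin{enumerate}
\item[(i)] The sets $O_4\subset\cdots\subset O_k$ form a tower, which starts with a progression of difference $2$. For $i\ge 4$ we have $\ell(A_i)=2\ell(O_i)$ and $\mu(A_i)=2\mu(O_i)$. Moreover, $c(A_i)=2$ if and only if $O_i$ is an arithmetic progression.
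\item[(ii)] Suppose that $A$ is tight, that $c\ge3$, and that some admissible step adds an even number. Then $A$ has an extension $A'$ by an odd number with $\ell(A')>\mu(A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $O_4$ is $\{-1,1,3\}$ or $\{-3,-1,1\}$. As $0+0=-1+1$, the even part of $2A_i$ is $2O_i$ and the odd part is $O_i$. Hence
$$
|2A_i|=|2O_i|+|O_i| .
$$
So the step from $O_i$ costs one less than the step from $A_i$, and it gives an extension. The other assertions follow from this identity and Lemma \ref{lem:mu}.

(ii) By symmetry let the even number be $y=q+t$. By (i), $O$ is not a progression, and so $c(O)=c-1$. Lemma \ref{lem:shift} gives $\kappa\ge1+|(y+O)\setminus O|\ge c$. By \eqref{eq:A} we get $t\ge\sigma\ge2$. Therefore the odd number $y-1$ is not in $2A$.

Suppose that $u\in A$ and $y+u\in2A$, so that $u\ne-1$. If $u\ne0$, then $y+u\in O$, and hence $(y+1)+u\in2A$. If $u=0$, then $(y+1)+(-1)\in2A$. Thus adding $y+1$ costs no more than adding $y$. As $\mu$ increases with $T$, we can take $A'=A\cup\{y+1\}$.
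\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Proposition \ref{prop:char}]
We prove the following claim by induction on $k$.

\smallskip
{\it Let $A_3\subset\cdots\subset A_k=A$ be a tower with $\ell(A_i)\ge\mu(A_i)$ for all $i$. Then equality holds for all $i$. Moreover, $A$ is an affine image of some $\phi_s\cdots\phi_1(B')$, where $\phi_1,\dots,\phi_s\in\Phi$ and $B\subseteq B'\subseteq A$ are tight sets with $c(B)=2$ and $|B'|\le|B|+1$.}
\smallskip

The case $k=3$ is trivial. Let $k\ge4$. By induction $A_3,\dots,A_{k-1}$ are tight, so all steps of the tower are admissible. We note that the collection of sets $\phi(X)$, $\phi\in\Phi$, does not change if $X$ is replaced by an affine image.

Suppose first that $0$ is the only even element of $A$. By Lemma \ref{lem:odd}(i), the induction hypothesis applies to $O=A\setminus\{0\}$, and $A$ is tight. By symmetry assume that $-p\ge q$. With $Y=\tilde O=(O-p)/2$ we have
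$$
\tilde A=2\cdot Y\cup\{-p\},
$$
and the odd number $-p=\frac{-1-p}2+\frac{1-p}2$ lies in $2Y$. If $-p>q$, then $-p>\max(Y)$. So $\tilde A=\phi(O)$ for some $\phi\in\Phi$, and the description of $O$ gives that of $A$. If $-p=q$, then $\mu(O)=\ell(O)=q$ is odd. So $c(O)=2$, and we take $B=O$, $B'=A$ and $s=0$.

Suppose now that $A$ has another even element. Let $A_j$, $j<k$, be the last member whose only even element is $0$. If $c(A_j)\ge3$, take the extension $A'$ of $A_j$ given by Lemma \ref{lem:odd}(ii). By Lemma \ref{lem:odd}(i) the set $A'\setminus\{0\}$, which has $j$ elements, contradicts the induction hypothesis. So $c(A_j)=2$, and the last assertion of Lemma \ref{lem:odd}(i) shows that $c(A_i)=2$ for all $i\le j$.

If $c(A_i)=2$ for all $i\le k$, then all members are tight and regular by Corollary \ref{cor:small}, and we take $B=B'=A$. Otherwise let $A_{m+1}$ be the first member with $c(A_{m+1})\ge3$, so that $m\ge j$. By Corollary \ref{cor:small}, the sets $A_3,\dots,A_{m+1}$ are tight and regular, and $c(A_{m+1})=3$. Assume that $P(A_m)=\{-1,0,1\}$. Since $\ell(A_m)\le2m-4$, the other $m-3$ gaps of $A_m$ all equal $2$. Since $\ell(A_{m+1})$ is even, $0$ is then the only even element of $A_{m+1}$, contradicting $m\ge j$. Hence $|P(A_m)|\ge4$, and $A_{m+1}$ is a crossing set.

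Let $B'$ be the last crossing set in the tower, and let $B$ be the set from which it is obtained in the definition of crossing sets. By Lemmas \ref{lem:cross} and \ref{lem:full}, all steps after $B'$ are full. A full step preserves tightness and, up to an affine map, it is an operator of $\Phi$. This proves the claim.

It remains to see that the chains are the tight sets. This is clear for three elements. Suppose that it holds for $k-1$ elements. By the claim, every extension $A$ of a chain with $k-1$ elements has $\ell(A)\le\mu(A)$. The extensions with equality are the tight sets with $k$ elements, and we saw in Section \ref{sec:prel} that these exist for every $T$. So they are exactly the extensions of largest volume for their doubling. The Theorem and the Proposition now follow from the claim.
\end{proof}

\section{Final remarks}\label{sec:final}

The formal definition in \cite[Section 5]{FS} asks only that each $A_i$ have the largest volume among the sets with the same doubling which are obtained by a step from $A_{i-1}$. It also requires $|2A_i|\le\binom i2+1$ for $i\ge 4$, although the examples and the theorem there allow $\binom i2+2$. These conditions do not imply either part of Theorem \ref{thm:main}.

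To see this, start from $\{0,1,2\}$ and add in turn $3$, $6$, $12$, $24$ and $-1$. The resulting doublings are $7$, $11$, $16$, $22$ and $26$. The first step satisfies the local condition, since four--element sets with doubling $7$ are progressions. So do the next three steps, which are full. They lead to $C=\{0,1,2,3,6,12,24\}$, with
$$
2C=[0,9]\cup[12,15]\cup\{18\}\cup[24,27]\cup\{30,36,48\}.
$$
Adding $-1$ creates the four sums $-2,-1,11,23$. Every other step from $C$ costs at least $5$:
\begin{itemize}
\item $y=-2$ creates $-4,-2,-1,10,22$, and $y=-3$ creates $-6,-3,-2,-1,21$;
\item $y\le-4$ creates $2y,y,y+1,y+2,y+3$;
\item for $y=25,26,27$ the set $y+C$ meets $2C$ in $3,2,2$ elements respectively, and for $y\ge28$ it can meet $2C$ only in $30,36,48$.
\end{itemize}
Hence
$$
A=\{-1,0,1,2,3,6,12,24\}
$$
satisfies the local definition. However, $\vol(A)=26$, while $\mu(8,26)+1=29$. The structural part fails too. Every set $\phi(X)$ is in normal form and has an even maximum, whereas $\ell(A)=25$. So we would need $s=0$ and $B'=A$. But $|2A|>3\cdot8-4$, and a subset $B$ with seven elements has $|2B|\ge26-8>3\cdot7-4$.

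This example does satisfy Freiman's inequality $\vol(A)\le\mu(k,T)+1$. We do not prove that inequality for towers which pass through a set of volume less than $\mu+1$. Such towers are also outside the scope of the argument in \cite{FS}.

Finally, one may prefer to reserve the name chain for towers of $1$--extremal sets. Our proof then gives subchains $B$ and $B'$ of the same kind. Indeed, in Lemma \ref{lem:odd} the set $O_i$ is $1$--extremal whenever $A_i$ is, since a full step would turn a longer competitor of $O_i$ into a longer competitor of $A_i$. The only other sets which enter the towers of $B$ and $B'$ are the sets $B^*$ in Lemma \ref{lem:cross}. They are tight with $c=2$, and so they are $1$--extremal by the $(3k-4)$--Theorem.

\end{document}
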